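\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}

\newcommand\bbR{{\mathbb R}}
\newcommand\pa{\partial}
\newcommand\e{\epsilon}
\newcommand\g{\gamma}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ric{\operatorname{Ric}}

\begin{document}

\title[The null maximum principle and null splitting]
{A short proof of the null maximum principle and the null splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Rigidity theorems for manifolds containing a line are commonly proved by
using a maximum principle to show that two rough hypersurfaces which touch
must coincide. For null hypersurfaces such a principle was established by
Galloway \cite[Theorem 3.4]{G}. From it he deduced the null splitting theorem
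\cite[Theorem 4.1]{G}: in a null geodesically complete spacetime satisfying
the null energy condition, every null line lies in a smooth closed achronal
totally geodesic null hypersurface. In this paper we give short, direct
proofs of both results (Theorems \ref{th:max} and \ref{th:split}). Our
maximum principle is slightly stronger than the original, as it assumes no
lower bound on the second fundamental forms of the support hypersurfaces.

The proof in \cite{G} cuts the two null hypersurfaces with a timelike
hypersurface. One must show that the resulting slices are acausal, and
transfer gradient and curvature bounds to the slices of the support
hypersurfaces. One then invokes the maximum principle of Andersson, Galloway
and Howard \cite{AGH} for rough solutions of quasi-linear equations. For the
splitting theorem, the support hypersurfaces are built using the null cut
locus, in an auxiliary spacetime if causality fails, and their second
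fundamental forms are bounded by continuity and monotonicity arguments. The
recent treatment of the weighted case by Ling, Ohanyan and Woolgar \cite{LOW}
follows the same route.

None of these steps is needed. We write each hypersurface, without slicing,
as a graph $t=u(x)$ along a timelike coordinate direction. Its null mean
curvature is then $g^{ij}(u,x)u_{ij}$ plus lower order terms. This operator is
uniformly elliptic in all $n-1$ variables, its principal part does not
involve the gradient, and the gradient of a null graph is automatically
bounded. The one Hessian bound that we need is supplied by a small light cone
touching the \emph{other} hypersurface. The comparison then takes a few lines.
Apart from textbook Lorentzian geometry and real analysis, the only result we
quote is interior regularity for linear elliptic equations, and it is used
only after the hypersurfaces are known to coincide.

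The ingredients have precedents. The plan of comparing $\pa I^-(\eta)$ with
$\pa I^+(\eta)$, using light cones as supports, is Galloway's. Minguzzi
\cite{M} wrote the equation $\theta=0$ for an unsliced graph as an elliptic
equation, in divergence form, to prove that compact Cauchy horizons are
smooth. Lemma \ref{lem:Q} is a pointwise form of his observation. Lemma
\ref{lem:semi} is the semi-convexity of horizons, due to Chru\'sciel, Delay,
Galloway and Howard \cite[Theorem 2.2]{CDGH}; see also \cite{M}. The barrier
argument is that of Hopf, in Calabi's version for support functions \cite{C}.
The passage from one-sided to two-sided Hessian bounds, and the approach to
smoothness through $C^{1,1}$, are as in \cite{AGH}. Our contribution is to
combine these ideas so that the slicing, the theorem of \cite{AGH} and the
extra hypothesis all drop out. We prove everything we use from these sources.

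Section 2 treats smooth null hypersurfaces, Section 3 the maximum principle,
and Section 4 the splitting theorem. Our references for causal theory are
\cite{BEE}, \cite{HE} and \cite{ON}.

\section{Smooth null hypersurfaces}

\subsection{Null geometry and light cones}

Throughout, $M$ is a smooth spacetime of dimension $n\ge3$ with metric
$g=\la\,,\ra$. No causality condition is imposed. We fix a complete
Riemannian metric on $M$, which is used to measure the length of null vectors.
We freely use the inclusions $J^\pm(I^\pm(A))\subset I^\pm(A)$ and
$I^\pm(J^\pm(A))\subset I^\pm(A)$. We also use the facts that an achronal
causal curve is, up to parameterization, an unbroken null geodesic, and that
an achronal null geodesic $\g:[0,\infty)\to M$ has no pair of conjugate points
\cite[Propositions 4.5.10 and 4.5.12]{HE}.

Let $W$ be a $C^2$ null hypersurface and $K$ a future directed null vector
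field tangent to $W$. The \emph{null second fundamental form}
$B(X,Y)=\la\nabla_XK,Y\ra$ is a symmetric form on $TW$ with $B(K,\cdot)=0$.
The \emph{null mean curvature} is
$$
\theta=\sum_{A=1}^{n-2}B(e_A,e_A),
$$
where $e_1,\dots,e_{n-2}$ are any orthonormal spacelike vectors tangent to
$W$. Multiplying $K$ by a positive function multiplies $B$ and $\theta$ by the
same function. If $B\equiv0$, then $W$ is \emph{totally geodesic}. Along an
affinely parameterized generator $\g$ of a smooth $W$, with $K=\g'$, we have
the Raychaudhuri equation
\begin{equation}\label{eq:ray}
\theta'=-\ric(\g',\g')-|B|^2,
\end{equation}
where $|B|^2=\sum_{A,A'}B(e_A,e_{A'})^2\ge\theta^2/(n-2)$. The \emph{null
energy condition} requires $\ric(X,X)\ge0$ for every null vector $X$.

Let $\g:[0,r]\to M$ be a future directed null geodesic with no point conjugate
to $q=\g(r)$. Then $\exp_q$ is a local diffeomorphism along the segment
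$\{-s\g'(r):0<s\le r\}$. By the Gauss lemma, it maps a neighborhood of this
segment in the past null cone of $T_qM$ onto a smooth \emph{immersed} null
hypersurface with generator $\g|_{[0,r)}$. Let $C(\g,r)$ be the image of a small
neighborhood of $-r\g'(r)$ in that cone. It is an embedded null hypersurface
through $\g(0)$, and each of its points is joined to $q$ by a null geodesic
close to $\g$. We never need it to lie in $\pa J^-(q)$, so cut points play no
role.

\begin{lem}\label{lem:cone}
Under the null energy condition, the null mean curvature of $C(\g,r)$ at
$\g(0)$, with respect to $\g'(0)$, is at least $-(n-2)/r$.
\end{lem}

\begin{proof}
By \eqref{eq:ray}, $\theta'\le-\theta^2/(n-2)$ on $[0,r)$. We may assume
$\theta(0)<0$. Then $\theta$ stays negative, and integration gives
$0>1/\theta(s)\ge1/\theta(0)+s/(n-2)$. Now let $s\to r$.
\end{proof}

\subsection{The null mean curvature of a graph}

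By a \emph{box} we mean a coordinate neighborhood $U=(-a,a)\times\Omega$, with
coordinates $(t,x)$ and $\Omega$ an open ball about $0\in\bbR^{n-1}$, such that
$\overline U$ is a compact subset of a convex normal neighborhood on which the
coordinates are defined and $\pa_t$ is future timelike. Every point is the
origin of arbitrarily small boxes. The indices $i,j$ run from $1$ to $n-1$ and
are summed when repeated. On functions of $x$ they denote partial derivatives.
The forms $dx^i$ annihilate the timelike vector $\pa_t$, so the matrix
$$
g^{ij}(t,x)=\la dx^i,dx^j\ra
$$
is uniformly positive definite on $\overline U$.

A $C^2$ null hypersurface in $U$ is transverse to $\pa_t$, so it is locally a
graph $t=\phi(x)$. The vector $K$ metrically dual to $-dt+\phi_i\,dx^i$ is
normal to the graph. It is therefore null and tangent to the graph, and
$\la K,\pa_t\ra=-1$. The null vectors over $\overline U$ with this
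normalization form a compact set. Hence \emph{the length of $K$ and the
gradient $D\phi$ are bounded by a constant depending only on the box.}

\begin{lem}\label{lem:Q}
There is a smooth function $F$ on $\overline U\times\bbR^{n-1}$ such that every
$C^2$ null graph $t=\phi(x)$ in $U$ has null mean curvature
\begin{equation}\label{eq:Q}
Q\phi:=g^{ij}(\phi,x)\,\phi_{ij}+F(\phi,x,D\phi)
\end{equation}
with respect to $K$.
\end{lem}

\begin{proof}
The vectors $X_i=\pa_i+\phi_i\pa_t$ span the tangent space of the graph. If
$\Gamma$ denotes the bilinear map given by the Christoffel symbols, then
$$
B(X_i,X_j)=-\la K,\nabla_{X_i}X_j\ra=\phi_{ij}-\la K,\Gamma(X_i,X_j)\ra,
$$
and the last term is a smooth function of $(\phi,x,D\phi)$. It thus suffices
to show that $\theta=g^{ij}B(X_i,X_j)$.

Let $e_1,\dots,e_{n-2}$ be an orthonormal basis of $\{K,\pa_t\}^\perp$, and put
$\lambda=-\la\pa_t,\pa_t\ra$. The inverse metric is
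$$
\sum_Ae_A\otimes e_A+\lambda K\otimes K-K\otimes\pa_t-\pa_t\otimes K .
$$
Writing $Y^i=dx^i(Y)$, we obtain $g^{ij}=\sum_Ae_A^ie_A^j+\lambda K^iK^j$. Since
$Y=Y^iX_i$ for every $Y$ tangent to the graph,
\[
g^{ij}B(X_i,X_j)=\sum_AB(e_A,e_A)+\lambda B(K,K)=\theta .\qedhere
\]
\end{proof}

\section{The maximum principle for $C^0$ null hypersurfaces}

\subsection{Rough null hypersurfaces and their supports}

The following definitions are those of \cite{G}.

\begin{Def}\label{def:null}
A locally achronal topological hypersurface $S\subset M$ is a \emph{$C^0$ future
null hypersurface} if $J^+(p,V)$ contains a point of $S\setminus\{p\}$ whenever
$p\in S$ and $V$ is a neighborhood of $p$ in which $S$ is achronal.
\end{Def}

A hypersurface $S'$ through $p\in S$ lies to the \emph{future} (respectively
\emph{past}) \emph{side} of $S$ near $p$ if $S'\cap V$ is contained in
$J^+(S\cap V,V)$ (respectively $J^-(S\cap V,V)$) for some neighborhood $V$ of $p$
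in which $S$ is closed and achronal.

\begin{Def}\label{def:supp}
A $C^0$ future null hypersurface $S$ satisfies \emph{$\theta\ge0$ in the support
sense} if, given $p\in S$ and $\e>0$, some $C^2$ null hypersurface through $p$
lies to the past side of $S$ near $p$ and has null mean curvature at least
$-\e$ at $p$, with respect to its unit future null tangent.
\end{Def}

Reversing time defines \emph{$C^0$ past null hypersurfaces} and, for these, the
condition \emph{$\theta\le0$ in the support sense}. There the supports lie to
the future side and have null mean curvature at most $\e$.

These notions translate directly into the language of graphs. Take a box with
origin $p\in S$ in which $S$ is achronal. The projection $(t,x)\mapsto x$ is
injective on $S$, hence open by invariance of domain. After shrinking
$\Omega$, the set $S\cap U$ is therefore the graph of a continuous function $u$
on $\Omega$. Points above the graph lie in $I^+(S\cap U,U)$, and points below it
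lie in $I^-(S\cap U,U)$. By achronality, a second graph through $p$ lies to the
future (past) side of $S$ near $p$ exactly when its graphing function is
$\ge u$ ($\le u$) near $0$. We call $\phi$ a \emph{lower support} for $u$ at $x$
if $\phi(x)=u(x)$ and $\phi\le u$ near $x$, and we define \emph{upper supports}
likewise.

\begin{lem}\label{lem:semi}
Let $S$ be a $C^0$ future null hypersurface, and let $U$ be a box in which $S$
is achronal and is the graph of $u\in C^0(\Omega)$. For each compact
$\Omega_0\subset\Omega$ there is a constant $k$ such that $u$ has, at every
$x\in\Omega_0$, a smooth lower support $\phi$ with $D^2\phi(x)>-kI$.
\end{lem}

\begin{proof}
Let $z\in S\cap U$. Definition \ref{def:null} provides a future causal curve in
$U$ from $z$ to another point of $S$. By achronality this curve cannot pass
above or below the graph, so it is a null geodesic in $S$. The same argument
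applies at its end point, where achronality forbids a corner. As $S\cap U$ is
closed in $U$, this geodesic remains in $S$ for as long as it remains in $U$.

The unit future null vectors $K$ based on the graph of $u|_{\Omega_0}$ form a
compact set. Choose $r>0$ so that the geodesics $\g_K(s)=\exp(sK)$,
$0\le s\le r$, all lie in $U$. They have no conjugate points, since $U$ lies in
a convex normal neighborhood. Near $\g_K(0)$, the cone $C(\g_K,r)$ is the zero
set of $z\mapsto\la\exp_q^{-1}z,\exp_q^{-1}z\ra$, where $q=\g_K(r)$. This
function is smooth in $(q,z)$, and its $t$-derivative at $\g_K(0)$ is
$-2r\la K,\pa_t\ra\ne0$. By the implicit function theorem the cone is a graph
$t=\phi_K(x)$ whose Hessian at the base point is continuous in $K$, and hence
bounded.

Given $x\in\Omega_0$, choose $K$ at $(u(x),x)$ so that $\g_K\subset S$. Then
$q\in S$, and near its base point the cone lies in $J^-(q,U)$. By achronality
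it has no point above the graph of $u$, so $\phi_K$ is a lower support at $x$.
\end{proof}

\subsection{The maximum principle}

The next statement is \cite[Theorem 3.4]{G}, with the hypothesis on null second
fundamental forms removed.

\begin{thm}\label{th:max}
Let $S_1$ and $S_2$ be, respectively, a future and a past $C^0$ null
hypersurface through a point $p$ of a spacetime $M$. Assume that
\begin{enumerate}
\item near $p$, $S_2$ lies to the future side of $S_1$;
\item $S_1$ satisfies $\theta\ge0$ and $S_2$ satisfies $\theta\le0$ in the
support sense.
\end{enumerate}
Then, in some neighborhood of $p$, $S_1$ and $S_2$ are one and the same smooth
null hypersurface, and its null mean curvature vanishes.
\end{thm}

\begin{proof}
Choose a box with origin $p$ and $\Omega=\{|x|<3\rho\}$ in which $S_1$ and $S_2$
are achronal and are the graphs of functions $u_1\le u_2$. Put $w=u_2-u_1$, so
that $w\ge0$ and $w(0)=0$. At every point $x$ with $|x|\le2\rho$ we have two
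kinds of supports.
\begin{enumerate}
\item[(a)] For each $\e>0$ there are a lower support $\phi$ for $u_1$ and an
upper support $\psi$ for $u_2$, both with $C^2$ null graphs, such that
$Q\phi(x)\ge-\e$ and $Q\psi(x)\le\e$.
\item[(b)] There are a smooth lower support $\phi_0$ for $u_1$ and a smooth
upper support $\psi_0$ for $u_2$ with $D^2\phi_0(x)>-kI$ and $D^2\psi_0(x)<kI$,
where $k$ is independent of $x$.
\end{enumerate}
Here (a) follows from hypothesis (2), Lemma \ref{lem:Q} and the bound on the
length of $K$, while (b) is Lemma \ref{lem:semi} and its time dual. We
abbreviate $g_1^{ij}=g^{ij}(u_1(x),x)$ and $g_2^{ij}=g^{ij}(u_2(x),x)$. Constants
$c,C,C'>0$ depend only on the box and on $k$.

\smallskip\noindent
\emph{Step 1: A differential inequality.} Suppose that $\chi$ is smooth, that
$w-\chi$ has a local minimum at a point $x$ with $|x|<2\rho$, and that
$D^2\chi(x)\ge-I$. We claim that
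\begin{equation}\label{eq:key}
g_2^{ij}\chi_{ij}\le C\,(w+|D\chi|)\quad\text{at }x.
\end{equation}
Take $\phi,\psi,\psi_0$ as in (a) and (b), with $\e\le1$. Both $\psi-\phi-\chi$
and $\psi_0-\phi-\chi$ have a local minimum at $x$. Hence, at $x$,
$$
D(\psi-\phi)=D\chi,\qquad D^2(\psi-\phi)\ge D^2\chi,\qquad D^2\phi\le(k+1)I .
$$
Since $D\phi$ is bounded and $Q\phi\ge-1$, the quantity $g_1^{ij}\phi_{ij}$ is
bounded below. So the positive semidefinite matrix $(k+1)I-D^2\phi$ has bounded
trace against the uniformly positive matrix $g_1^{ij}$. It follows that
$|D^2\phi|\le C'$ at $x$. As $g^{ij}$ and $F$ are Lipschitz on bounded sets,
\begin{align*}
2\e\ge Q\psi-Q\phi
&=g_2^{ij}(\psi-\phi)_{ij}+(g_2^{ij}-g_1^{ij})\phi_{ij}\\
&\qquad+F(u_2,x,D\psi)-F(u_1,x,D\phi)\\
&\ge g_2^{ij}\chi_{ij}-C\,(w+|D\chi|).
\end{align*}
Letting $\e\to0$ proves \eqref{eq:key}.

\smallskip\noindent
\emph{Step 2: The graphs coincide over $\{|x|<\rho\}$.} Suppose that $w(y)>0$ for
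some $|y|<\rho$. Choose $0<\sigma<|y|$ so that $w>0$ on the sphere
$|x-y|=\sigma$. The annulus $A=\{\sigma\le|x-y|\le\rho\}$ lies in
$\{|x|<2\rho\}$ and contains $0$ in its interior. Let $h=e^{-\alpha|x-y|^2}$, and
fix $\alpha$ so large that on $A$
\begin{equation}\label{eq:barrier}
g_2^{ij}h_{ij}-C\,(h+|Dh|)\ge(c\sigma^2\alpha^2-C'\alpha-C)\,h>0,
\end{equation}
where $C$ is the constant in \eqref{eq:key}. Then fix $\delta>0$ so small that
$\delta D^2h\ge-I$ on $A$ and $w\ge\delta h$ on the inner sphere.

The function $w-\delta h$ equals $-\delta h(0)<0$ at the origin. It is
nonnegative on the inner sphere, and it is at least
$-\delta e^{-\alpha\rho^2}>-\delta h(0)$ on the outer sphere. Its minimum over
$A$ is therefore attained at an interior point, and there $w<\delta h$. At this
point, \eqref{eq:key} with $\chi=\delta h$ contradicts \eqref{eq:barrier}.

\smallskip\noindent
\emph{Step 3: Smoothness.} Write $u=u_1=u_2$ on $\{|x|<\rho\}$. By (b), each of
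the functions $\frac k2|x|^2\pm u$ has at every point a lower support with
positive definite Hessian. Both are therefore convex, because on a line
segment the difference between such a function and an affine function cannot
have an interior maximum. So the mollifications of $u$ have Hessians between
$-kI$ and $kI$, and $u\in C^{1,1}$.

By Rademacher's theorem, $Du$ is differentiable almost everywhere. At a point
where it is, the supports in (a) satisfy $D\phi=Du=D\psi$ and
$D^2\phi\le D^2u\le D^2\psi$, so that $-\e\le Qu\le\e$ for every $\e>0$. Thus
\begin{equation}\label{eq:lin}
g^{ij}(u(x),x)\,u_{ij}=-F(u(x),x,Du(x))\quad\text{almost everywhere.}
\end{equation}
We now use interior regularity for linear equations \cite[Theorem 9.19]{GT}: if
$v\in W^{2,2}_{\rm loc}$ solves $a^{ij}v_{ij}=f$ almost everywhere, with $a^{ij}$
positive definite and $a^{ij},f\in C^{m,\beta}_{\rm loc}$, $m\ge0$, $0<\beta<1$,
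then $v\in C^{m+2,\beta}_{\rm loc}$. Applied to \eqref{eq:lin}, this shows that
$u\in C^{m+1,\beta}_{\rm loc}$ implies $u\in C^{m+2,\beta}_{\rm loc}$. Starting
from $m=0$, we find that $u$ is smooth. Its graph is null, since at each point
it is tangent to a null support. By Lemma \ref{lem:Q}, its null mean curvature
is $Qu=0$.
\end{proof}

\begin{rem}
The variant mentioned at the end of Section 3 of \cite{G}, with the bound $0$
replaced by a constant $\theta_0$, has the same proof. Subtract from $F$ the
product of $\theta_0$ and the length of $K$, which is a smooth function of
$(\phi,x,D\phi)$.
\end{rem}

\section{The null splitting theorem}

A \emph{null line} is an inextendible achronal null geodesic. The following is
\cite[Theorem 4.1]{G}.

\begin{thm}\label{th:split}
Let $\eta$ be a null line in a spacetime $M$. If $M$ is null geodesically
complete and satisfies the null energy condition, then there is a smooth,
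closed, achronal, totally geodesic null hypersurface containing $\eta$.
\end{thm}

\begin{rem}
As in \cite{G}, the proof identifies the hypersurface as a common component of
$\pa I^-(\eta)$ and $\pa I^+(\eta)$. It uses completeness only for the generators
of $\pa I^-(\eta)$ toward the future and those of $\pa I^+(\eta)$ toward the
past.
\end{rem}

\begin{lem}\label{lem:bdry}
Under the hypotheses of Theorem \ref{th:split}, $\pa I^-(\eta)$ is a closed
achronal $C^0$ future null hypersurface which contains $\eta$ and satisfies
$\theta\ge0$ in the support sense.
\end{lem}

\begin{proof}
Put $P=I^-(\eta)$. The line $\eta$ lies in $\overline P$ and, being achronal,
misses $P$. Hence $\eta\subset\pa P$. As the boundary of a past set, $\pa P$ is a
closed achronal topological hypersurface \cite[Corollary 14.27]{ON}.

Let $z\in\pa P$, and take $z_m\in P$ with $z_m\to z$. Following a timelike curve
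from $z_m$ to $\eta$, and then $\eta$ itself, gives a future inextendible causal
curve in $\overline P$. By the limit curve lemma \cite[Lemma 14.2]{BEE}, a
subsequence of these curves, parameterized by Riemannian arc length, converges
locally uniformly to a future inextendible causal curve
$\g\subset\overline P$ starting at $z$. It cannot meet $P$, since $z\notin P$. So
$\g$ lies in the achronal set $\pa P$ and is a null geodesic. This verifies
Definition \ref{def:null}.

Parameterize $\g$ affinely, with $\g'(0)$ of unit length. By completeness $\g$ is
defined on $[0,\infty)$, and by achronality it has no conjugate points. Thus
the cone $C(\g,r)$ is defined for every $r>0$. It lies in $J^-(\g(r))$, and
$\g(r)\in\pa P$, so it does not meet $I^+(\pa P)$. Hence it lies to the past side
of $\pa P$ near $z$. By Lemma \ref{lem:cone}, its null mean curvature at $z$ is
at least $-(n-2)/r$, and $r$ is arbitrary.
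\end{proof}

\begin{proof}[Proof of Theorem \ref{th:split}]
Let $S_1=\pa I^-(\eta)$ and $S_2=\pa I^+(\eta)$. By Lemma \ref{lem:bdry} and its
time dual, they satisfy hypothesis (2) of Theorem \ref{th:max}, and
$S_1\cap S_2$ is a closed achronal set containing $\eta$. Since $\eta$ is
achronal, the open set $I^-(\eta)$ is disjoint from $I^+(\eta)$, and hence from
$S_2$. As $I^-(S_1)\subset I^-(\eta)$, it follows that $S_2$ lies to the future
side of $S_1$ near each common point.

Theorem \ref{th:max} now shows that $S_1\cap S_2$ is open in both $S_1$ and $S_2$
and is a smooth null hypersurface with $\theta\equiv0$. On it, \eqref{eq:ray}
reads $\ric(K,K)+|B|^2=0$, so the null energy condition forces $B\equiv0$. The
component of $S_1\cap S_2$ containing $\eta$ is the required hypersurface.
\end{proof}

\end{document}
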